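\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{palatino}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{assumption}{Packing Assumption}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cont}{\mathcal{H}^\varphi_\infty}
\newcommand{\contC}{\mathcal{H}^\C_\infty}
\newcommand{\dc}{\,{\rm d}\C}

\title{A Short Proof of the Capacitary John-Nirenberg Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the John-Nirenberg inequality of Basak, Chen, Roychowdhury, and Spector, both for translation invariant Hausdorff contents and for doubling outer capacities with a packing condition. We apply a stopping time to a covering of one level set, rather than to the Choquet averages of the function. The argument needs no maximal function estimate, differentiation theorem, or quasicontinuity, and it gives explicit constants. We also give a short proof of the comparison between a capacity with the packing condition and its induced Hausdorff content.
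\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}

Let $\C$ be an outer measure on $\rn$, that is, a monotone and countably subadditive function from the subsets of $\rn$ to $[0,\infty]$ with $\C(\emptyset)=0$. We call $\C$ an outer capacity if, in addition, $\C(E)=\inf\{\C(U): U\supset E \text{ open}\}$ for every $E$. The Choquet integral of $g\geq0$ over $E$ is
\[
\int_E g\dc:=\int_0^\infty \C(\{x\in E: g(x)>t\})\,{\rm d}t .
\]
We fix a dyadic lattice, which after a translation and a dilation is
\[
\D_0=\{2^k([0,1)^n+m): k\in\mathbb Z,\ m\in\mathbb Z^n\}.
\]
A \emph{cube} is a member of $\D_0$, and $\widehat Q$ is the parent of the cube $Q$. We write $\D$ for $\D_0$ together with the $2^n$ orthants $\prod_i I_i$, where each $I_i$ is $[0,\infty)$ or $(-\infty,0)$. For $Q_0\in\D$ and an arbitrary function $f:Q_0\to\mathbb R$, set
\begin{equation}\label{bmo}
\|f\|_{BMO^\C(Q_0)}:=\sup_{Q}\,\inf_{c\in\mathbb R}\frac1{\C(Q)}\int_Q|f-c|\dc ,
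\end{equation}
where $Q$ ranges over the cubes in $Q_0$ with $0<\C(Q)<\infty$. We write $f\in BMO^\C(Q_0)$ when this is finite, and let $c_Q$ be any constant attaining the infimum.

For Lebesgue measure, John and Nirenberg \cite{JN} showed that bounded mean oscillation forces exponential decay of level sets. Prompted by the critical Sobolev embeddings of \cite{MS}, Chen and Spector \cite{CS} proved an analogue for the $\beta$-dimensional Hausdorff content; weighted versions appear in \cite{HZZ2}. Basak, Chen, Roychowdhury, and Spector \cite{BCRS} extended the inequality to two larger classes of set functions. Our purpose is to give a simpler proof of their result for both classes.

The first class consists of the translation invariant contents
\[
\cont(E):=\inf\Big\{\sum_i\varphi(\ell(Q_i)): E\subset\bigcup_iQ_i,\ Q_i\in\D\Big\},
\]
where $\ell$ denotes side length.

\begin{thm}\label{jn-content}
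Let $\varphi:[0,\infty]\to[0,\infty]$ be nondecreasing with $\varphi(0^+)=0$, and let $Q_0\in\D$. For every $f\in BMO^{\cont}(Q_0)$, every cube $Q\subset Q_0$, and every $t>0$,
\[
\cont(\{x\in Q:|f(x)-c_Q|>t\})\leq e\,\cont(Q)\exp\Big(\frac{-t}{12\cdot2^n\|f\|_{BMO^{\cont}(Q_0)}}\Big).
\]
\end{thm}

The second class is defined by a packing condition. For $A\geq1$, a disjoint family $\cS\subset\D$ is called \emph{$A$-packed} if
\begin{equation}\label{packed}
\sum_{S\in\cS,\ S\subset R}\C(S)\leq A\,\C(R)\qquad\text{for every }R\in\D,
\end{equation}
and simply \emph{packed} if $A=1$.

\begin{assumption}[P]
There is a constant $A_0\geq1$ such that, for every packed family $\cS$ and every $g:\rn\to[0,\infty]$,
\begin{equation}\label{P}
\sum_{S\in\cS}\int_S g\dc\leq A_0\int_{\bigcup\cS}g\dc .
\end{equation}
\end{assumption}

In \cite{BCRS}, \eqref{P} is required of all $A_0$-packed families, so the assumption made there implies this one. As in that paper, its role is to compare $\C$ with the induced content
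\[
\contC(E):=\inf\Big\{\sum_i\C(Q_i): E\subset\bigcup_iQ_i,\ Q_i\in\D\Big\}.
\]

\begin{thm}\label{compare}
Let $\C$ be an outer capacity.
\begin{itemize}
\item[(i)] If $\C$ satisfies (P), then for every bounded set $E$,
\begin{equation}\label{equiv}
\frac1{2A_0}\contC(E)\leq\C(E)\leq\contC(E).
\end{equation}
The same holds for every $E\subset\rn$, provided that
\begin{equation}\label{orthant}
\C(O)=\sup\{\C(Q):Q\in\D_0,\ Q\subset O\}\quad\text{for each orthant }O.
\end{equation}
\item[(ii)] Conversely, if $\contC\leq K\C$ for some $K\geq 1$, then every $A$-packed family satisfies \eqref{P} with constant $KA$. In particular, $\C$ satisfies (P).
\end{itemize}
\end{thm}

We can now state the capacitary John-Nirenberg inequality of \cite{BCRS}. Condition \eqref{orthant} is not needed for it.

\begin{thm}\label{jn-capacity}
Let $\C$ be an outer capacity which satisfies (P) and, for some $D_0\geq1$,
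\begin{equation}\label{ball-doubling}
\C(B(x,2r))\leq D_0\,\C(B(x,r))\qquad\text{for all }x\in\rn,\ r>0.
\end{equation}
There is a constant $a=a(n,A_0,D_0)>0$ such that for every $Q_0\in\D$, every $f\in BMO^\C(Q_0)$, every cube $Q\subset Q_0$, and every $t>0$,
\[
\C(\{x\in Q:|f(x)-c_Q|>t\})\leq e\,\C(Q)\exp\big(-at/\|f\|_{BMO^\C(Q_0)}\big).
\]
\end{thm}

Theorems \ref{jn-content} and \ref{jn-capacity} both follow from one statement about outer measures.

\begin{thm}\label{jn-general}
Let $\C$ be an outer measure and let $D,K\geq1$ be such that
\begin{align}
\C(\widehat Q)&\leq D\,\C(Q)&&\text{for every cube }Q,\label{doubling}\\
\contC(E)&\leq K\,\C(E)&&\text{for every set $E$ contained in a cube.}\label{cover}
\end{align}
Then for every $Q_0\in\D$, every $f\in BMO^\C(Q_0)$, every cube $Q\subset Q_0$, and every $t>0$,
\[
\C(\{x\in Q:|f(x)-c_Q|>t\})\leq e\,\C(Q)\exp\Big(\frac{-t}{12KD\|f\|_{BMO^\C(Q_0)}}\Big).
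\]
\end{thm}

The proofs in \cite{CS,BCRS} first rebuild the classical theory for Choquet integrals. Melnikov's packing lemma (see \cite{OV}) and quasi-additivity of the integral give a weak type maximal estimate. This estimate and the density of continuous functions give a differentiation theorem, and then a Calder\'on-Zygmund decomposition. A second use of the packing lemma and a decay lemma complete the argument.

We bypass this theory. A set of small content comes with a cheap covering $\{P_j\}$, and the quantity $\sum_{P_j\subset R}\C(P_j)$, unlike a Choquet integral over $R$, can be summed over disjoint cubes $R$ without loss. We therefore stop on this quantity. The stopping cubes cover every point of the set, so no differentiation theorem is required. The only fact about the integral used in the iteration is Chebyshev's inequality.

Several of the ideas are borrowed. The selection of maximal cubes is that of Calder\'on and Zygmund \cite{CZ}, and the iteration is that of \cite{JN}. Working with a single level set, and comparing two constants at a point outside two small sets, belongs to the approach of John \cite{J} and Str\"omberg \cite{S}; see also \cite{CSS,L}. Stopping times are used to construct coverings adapted to Hausdorff content in \cite{HZZ1}. Theorem \ref{compare} is a corrected form of the characterization in \cite{BCRS}, and we take from there the idea of testing (P) on cubes inside an open superset.

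\begin{remark}\label{differences}
In the arXiv version of \cite{BCRS}, \eqref{equiv} is stated for all sets with the constant $1/4$, and the proof takes $A_0=2$. Theorem \ref{compare} gives the same constant in that case (see also Remark \ref{better}). Our statement differs in three ways: unbounded sets require an extra hypothesis, the constant depends on $A_0$, and in the converse the constant in \eqref{P} may exceed that in \eqref{packed}. Example \ref{counter} shows why each change is needed. Here we read the packing inequality of \cite{BCRS} as tested on every $R\in\D$, as it is in the proofs there. Theorem \ref{jn-capacity} does not depend on this reading, since its proof applies \eqref{P} only to packed families inside a single cube.
\end{remark}

The paper is arranged as follows. After the examples in Section \ref{examples}, Section \ref{prelim} records a few elementary facts. Section \ref{covering} contains the covering lemma, from which we deduce Theorems \ref{jn-general} and \ref{jn-content} in Section \ref{jn}. The packing assumption enters the proofs only in Section \ref{capacities}, where we establish Theorems \ref{compare} and \ref{jn-capacity}.

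\subsection{Examples}\label{examples}
The examples are not used in the proofs.

\begin{example}
Let $\C=\mathcal H^\beta_\infty$ be the spherical Hausdorff content, $0<\beta\leq n$. Translation invariance gives \eqref{doubling} with $D=2^n$. A ball of radius $r$ is covered by $2^n$ cubes of side less than $4r$, which gives \eqref{cover} with $K=2^n(4\sqrt n)^\beta$. These constants are the same for every dyadic lattice, so Theorem \ref{jn-general} recovers the inequality of \cite{CS} without the quasicontinuity assumed there.
\end{example}

\begin{example}\label{counter}
Let $n=1$, $X=\{1,3,5,\dots\}$, $Y=\{2,4,6,\dots\}$, and $\mathbb N=X\cup Y$. Put $\delta_Z(E)=1$ if $E$ meets $Z$, and $\delta_Z(E)=0$ otherwise. Each outer measure below depends only on $E\cap\mathbb N$, and is therefore an outer capacity.

(a) Let $\C(E)=\delta_{\mathbb N}(E)$ if $E\cap Y$ is finite, and $\C(E)=\infty$ otherwise. At most two members of a $2$-packed family meet $\mathbb N$, since three would lie in a common cube of capacity $1$. So \eqref{P} holds for such families with $A_0=2$. Yet $\C(X)=1$ and $\contC(X)=\infty$. Thus \eqref{orthant} cannot simply be dropped.

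(b) Let $Z=\{1,3,\dots,2m-1\}$ and $\C(E)=\delta_Z(E)+m\,\#(E\cap Y)$. Every disjoint family satisfies $\sum_S\C(E\cap S)\leq m\,\C(E)$, and hence \eqref{P} with $A_0=m$. An interval containing two points of $Z$ meets $Y$, so $\contC(Z)=m$, while $\C(Z)=1$. Thus the constant in \eqref{equiv} must depend on $A_0$.

(c) Let $\C=\delta_X+\delta_Y$, so that $\contC\leq2\C$. For any $A\geq1$, take $\lfloor2A\rfloor$ of the intervals $[k,k+1)$ with $k\in X$. They form an $A$-packed family whose union has capacity $1$, while their capacities sum to $\lfloor2A\rfloor>A$. Thus the converse fails if one constant must serve in both \eqref{packed} and \eqref{P}.
\end{example}

\section{Preliminaries}\label{prelim}

Any two members of $\D$ are nested or disjoint, and the ancestors of a cube increase to an orthant.

Let $f\in BMO^\C(Q_0)$ and let $Q\subset Q_0$ be a cube. If $\C(Q)$ is $0$ or $\infty$, the John-Nirenberg inequality on $Q$ is trivial for any choice of $c_Q$. So suppose that $0<\C(Q)<\infty$. The function $c\mapsto\int_Q|f-c|\dc$ is Lipschitz, since adding a constant $b\geq0$ to an integrand adds $b\,\C(Q)$ to the integral. It tends to infinity with $|c|$, since $\C(\{x\in Q:|f(x)|\leq M\})>0$ for some $M$. Hence a minimizer $c_Q$ exists. Writing
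\[
E_Q(t):=\{x\in Q:|f(x)-c_Q|>t\},
\]
we have Chebyshev's inequality
\begin{equation}\label{cheb}
t\,\C(E_Q(t))\leq\int_Q|f-c_Q|\dc\leq\|f\|_{BMO^\C(Q_0)}\,\C(Q).
\end{equation}
If the seminorm vanishes, then $\C(E_Q(t))=0$ for all $t>0$, so we may assume that it is positive.

In \cite{BCRS} the seminorm is defined as the $L^\infty$ norm of a sharp maximal function. At every point of a cube, that function is at least the mean oscillation over the cube. Their seminorm therefore dominates \eqref{bmo}, and our estimates imply theirs.

\section{A Covering Lemma for Outer Measures}\label{covering}

In this section, we show that a covering of a set can be enlarged, at bounded cost, so that the set has less than half the capacity of each covering cube.

\begin{lemma}\label{key}
Let $\C$ be an outer measure satisfying \eqref{doubling}. Let $Q$ be a cube, and let $E\subset Q$ be covered by $\{P_j\}\subset\D$ with $2D\sum_j\C(P_j)<\C(Q)$. Then $E$ is covered by cubes $R_i\subset Q$ such that
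\[
\sum_i\C(R_i)\leq2D\sum_j\C(P_j)
\qquad\text{and}\qquad
\C(E\cap R_i)<\tfrac12\C(R_i)\ \text{ for each }i.
\]
\end{lemma}

\begin{proof}
No $P_j$ contains $Q$, so after discarding those that miss $Q$ we may assume that all of them lie in $Q$. For a cube $R\subset Q$, put
\[
\mu(R):=\sum_{j:\,P_j\subset R}\C(P_j),
\]
and call $R$ \emph{heavy} if $\C(R)\leq2D\mu(R)$. Every $P_j$ is heavy, and $Q$ is not. Let $\{R_i\}$ be the maximal heavy cubes. They are disjoint, and each $P_j$ lies in exactly one of them. Hence they cover $E$, and
\[
\sum_i\C(R_i)\leq2D\sum_i\mu(R_i)=2D\sum_j\C(P_j).
\]
The set $E\cap R_i$ is covered by those $P_j$ that lie in $R_i$, and the parent $\widehat R_i\subset Q$ is not heavy. Therefore
\[
\C(E\cap R_i)\leq\mu(R_i)\leq\mu(\widehat R_i)<\frac{\C(\widehat R_i)}{2D}\leq\frac{\C(R_i)}2.\qedhere
\]
\end{proof}

\section{A John-Nirenberg Inequality for Outer Measures and Hausdorff Contents}\label{jn}

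\begin{proof}[Proof of Theorem \ref{jn-general}]
Let $s:=6KD\|f\|_{BMO^\C(Q_0)}$, and for $t\geq0$ define
\[
F(t):=\sup_Q\frac{\C(E_Q(t))}{\C(Q)}\leq1,
\]
where $Q$ ranges over the cubes in $Q_0$ with $0<\C(Q)<\infty$. By \eqref{cheb}, each such cube satisfies
\begin{equation}\label{small}
\C(E_Q(s))\leq\frac{\C(Q)}{6KD}.
\end{equation}
Fix one such $Q$. Since $2e<6$, \eqref{cover} and \eqref{small} provide a covering $\{P_j\}$ of $E_Q(s)$ with $2D\sum_j\C(P_j)\leq\C(Q)/e$. Lemma \ref{key} then gives cubes $R_i\subset Q$ which cover $E_Q(s)$ and satisfy
\[
\sum_i\C(R_i)\leq\frac{\C(Q)}e,\qquad\C(E_Q(s)\cap R_i)<\frac{\C(R_i)}2.
\]
In particular $0<\C(R_i)<\infty$, so \eqref{small} also gives $\C(E_{R_i}(s))\leq\C(R_i)/6$. By subadditivity, some point $x_i\in R_i$ lies in neither $E_Q(s)$ nor $E_{R_i}(s)$. Thus
\[
|c_{R_i}-c_Q|\leq|c_{R_i}-f(x_i)|+|f(x_i)-c_Q|\leq2s.
\]
As $E_Q(t+2s)\subset E_Q(s)\subset\bigcup_iR_i$, it follows that $E_Q(t+2s)\subset\bigcup_iE_{R_i}(t)$ for every $t\geq0$. Consequently,
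\[
\C(E_Q(t+2s))\leq F(t)\sum_i\C(R_i)\leq\frac{F(t)}e\,\C(Q).
\]
Taking the supremum over $Q$ yields $F(t+2s)\leq F(t)/e$. Since $F\leq1$, we conclude that
\[
F(t)\leq e^{-\lfloor t/(2s)\rfloor}\leq e\cdot e^{-t/(2s)}.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis on $f$ entered only through \eqref{small}. So the bound $\C(E_Q(t))\leq e^{1-t/(2s)}\C(Q)$ holds for any $s>0$ and any constants $c_Q$ which satisfy \eqref{small} on all cubes in $Q_0$. This is a capacitary form of the theorem of John and Str\"omberg \cite{J,S}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{jn-content}]
Let $\C=\cont$, which is an outer measure, being an infimum over countable coverings. Since $\C(R)\leq\varphi(\ell(R))$ for $R\in\D$, we have $\contC\leq\C$. This is \eqref{cover} with $K=1$.

If a covering of a cube $Q$ has a member containing $Q$, it costs at least as much as the covering $\{Q\}$. So $\C(Q)$ can be computed from coverings by subcubes of $Q$, and hence depends only on $\ell(Q)$. Subadditivity over the children of $\widehat Q$ now gives \eqref{doubling} with $D=2^n$, and Theorem \ref{jn-general} applies.
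\end{proof}

\section{Extension to Outer Capacities}\label{capacities}

It remains to derive \eqref{cover} from the packing assumption. This takes one more selection of maximal cubes.

\begin{proof}[Proof of Theorem \ref{compare}]
(i) Countable subadditivity gives $\C\leq\contC$. For the other inequality, choose a set $\Omega\supset E$ which is a cube, or is of the form $[-2^k,2^k)^n$, or, if \eqref{orthant} holds, is $\rn$. For $R\in\D$, the set $R\cap\Omega$ is empty or belongs to $\D$. So for families inside $\Omega$ it suffices to test \eqref{packed} on $R\subset\Omega$, and from now on we consider only such $R\in\D$.

Fix an open set $U\supset E$ and define
\[
\sigma(R):=\sup\Big\{\sum_{S\in\cS}\C(S):\ \cS\text{ is finite and packed},\ \bigcup\cS\subset U\cap R\Big\}.
\]
Call $R$ \emph{full} if $\C(R)\leq2\sigma(R)$. Every cube $R\subset U\cap\Omega$ is full, because $\{R\}$ is packed. Every full $R$ lies in a maximal one. This is clear if $\Omega$ is bounded. If $\Omega=\rn$, an infinite increasing chain of full cubes exhausts an orthant, which is full by \eqref{orthant}. The maximal full sets $R_1,R_2,\dots$ are therefore disjoint and cover $U\cap\Omega\supset E$.

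For each $i$, choose any finite packed family $\cS_i$ inside $U\cap R_i$. We claim that $\cT_N:=\cS_1\cup\dots\cup\cS_N$ is packed. Assume this for $\cT_{N-1}$, where $\cT_0=\emptyset$, and test \eqref{packed} on $R$.
\begin{itemize}
\item If $R$ is full, it lies in a single $R_i$. Only members of the packed family $\cS_i$ can contribute, so the sum is at most $\C(R)$.
\item If $R$ is not full, each of the packed families $\cT_{N-1}$ and $\cS_N$ contributes at most $\sigma(R)$, so the sum is at most $2\sigma(R)<\C(R)$.
\end{itemize}
This proves the claim. Now \eqref{P} with $g=1$ gives $\sum_{S\in\cT_N}\C(S)\leq A_0\C(U)$. Taking the supremum over the families $\cS_i$ and over $N$, we obtain $\sum_i\sigma(R_i)\leq A_0\C(U)$. Hence
\[
\contC(E)\leq\sum_i\C(R_i)\leq2\sum_i\sigma(R_i)\leq2A_0\,\C(U),
\]
and outer regularity gives \eqref{equiv}.

(ii) Let $\cS$ be $A$-packed and let $P\in\D$. Either $P$ lies in one member of $\cS$, or $P$ contains every member that it meets. In both cases $\sum_{S\in\cS}\C(P\cap S)\leq A\,\C(P)$. Thus, for any covering $\{P_j\}\subset\D$ of a set $E$,
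\[
\sum_{S\in\cS}\C(E\cap S)\leq\sum_j\sum_{S\in\cS}\C(P_j\cap S)\leq A\sum_j\C(P_j).
\]
The left-hand side is therefore at most $A\,\contC(E)\leq KA\,\C(E)$. Apply this to $E=\{x\in\bigcup\cS:g(x)>t\}$ and integrate in $t$.
\end{proof}

\begin{remark}\label{better}
Suppose that \eqref{P} holds for all $2$-packed families. Use these in the definition of $\sigma$, and call $R$ full if $\C(R)\leq\sigma(R)$. The same proof gives \eqref{equiv} with $A_0$ in place of $2A_0$. Together with Theorem \ref{compare}, this yields the constant $1/4$ whenever the packing assumption of \cite{BCRS} holds with $A_0\leq4$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{jn-capacity}]
Theorem \ref{compare}(i), with a cube for $\Omega$ in its proof, gives \eqref{cover} with $K=2A_0$. If a cube $Q$ has center $z$ and side length $\ell$, then $B(z,\ell/2)\subset Q$ and $\widehat Q\subset B(z,2\sqrt n\,\ell)$. So \eqref{ball-doubling} gives \eqref{doubling} with $D=D_0^m$, where $m=\lceil\log_2(4\sqrt n)\rceil$. Theorem \ref{jn-general} now gives the result with $a=1/(24A_0D_0^m)$.
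\end{proof}

\end{document}
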